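\documentclass{amsproc}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[top=30mm, bottom=30mm, left=29mm, right=30mm]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ImNew}{Im}
\renewcommand{\Im}{\ImNew}
\DeclareMathOperator{\ReNew}{Re}
\renewcommand{\Re}{\ReNew}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ord}{ord}
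\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}

\begin{document}

\title{Rohrlich-type divisor sums without Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Jeon--Kang--Kim--Matsusaka for Rohrlich-type divisor sums on $\Gamma_0(N)$. After unfolding, the formula is the fundamental theorem of calculus for a function of one real variable. The derivative of this function gives the regularized inner product, its jumps give the divisor sum, and its limit at infinity gives the cusp terms.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bbH \coloneqq \{\tau = u+iv : v>0\}$ be the upper half-plane, with invariant measure $\dd\mu \coloneqq v^{-2}\,\dd u\,\dd v$, and let $\Delta(\tau) \coloneqq q\prod_{n\ge1}(1-q^n)^{24}$, where $q \coloneqq e^{2\pi i\tau}$. Jensen's formula recovers the mean of $\log|f|$ on a circle from the zeros and poles of $f$. Rohrlich~\cite{Rohrlich} found the following counterpart for the modular group.

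\begin{theorem*}
If $f$ is a meromorphic modular function on $\SL_2(\Z)$ with $f(i\infty)=1$, then
\[
	\frac{3}{\pi}\int_{\SL_2(\Z)\backslash\bbH} \log|f|\,\dd\mu = -\sum_{z\in\SL_2(\Z)\backslash\bbH} \frac{\ord_z(f)}{\#\PSL_2(\Z)_z}\log\bigl(\Im(z)^6|\Delta(z)|\bigr).
\]
\end{theorem*}

Sums of other functions over the divisor of a modular form were studied by Bruinier--Kohnen--Ono~\cite{BKO}, Choi~\cite{Choi}, Bringmann--Kane--L\"obrich--Ono--Rolen~\cite{BKLOR} and Bringmann--Kane~\cite{BK}. Cogdell--Jorgenson--Smajlovi\'c~\cite{CJS} extended the last of these works to groups with one cusp by means of the resolvent kernel. Jeon--Kang--Kim--Matsusaka~\cite{JKKM} then found a single identity on $\Gamma_0(N)$ from which many such evaluations follow.

The purpose of this note is to prove their identity more simply. We need some notation. Put $\Gamma \coloneqq \Gamma_0(N)$, $\overline{\Gamma} \coloneqq \Gamma/\{\pm I\}$ and $\omega_z \coloneqq \#\overline{\Gamma}_z$, and let $\calC_N$ be a set of representatives of the cusps of $\Gamma$. For a cusp $\rho$, choose $\sigma_\rho\in\SL_2(\Z)$ with $\sigma_\rho i\infty=\rho$. The width $\ell_\rho>0$ is determined by $\sigma_\rho^{-1}\Gamma_\rho\sigma_\rho=\{\pm\smat{1&n\ell_\rho\\0&1} : n\in\Z\}$. For $k\in\Z$ and $M=\smat{a&b\\c&d}\in\SL_2(\Z)$, write $(F|_kM)(\tau) \coloneqq (c\tau+d)^{-k}F(M\tau)$ and
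\[
	\calD_kF \coloneqq \frac{1}{2\pi i}\frac{F'}{F}-\frac{k}{4\pi v},\qquad
	\xi_k\varphi \coloneqq 2iv^k\,\overline{\frac{\partial\varphi}{\partial\overline{\tau}}},\qquad
	\Delta_k \coloneqq -\xi_{2-k}\circ\xi_k.
\]
For any meromorphic $F\ne0$ and any smooth $\varphi$, modular or not, the chain rule gives the usual relations
\begin{equation}\label{eq:equivariance}
	\calD_k(F|_kM)=(\calD_kF)|_2M,\qquad \xi_k(\varphi|_kM)=(\xi_k\varphi)|_{2-k}M.
\end{equation}
Meromorphic modular forms are understood to be nonzero and meromorphic at the cusps. No growth condition is imposed on smooth modular forms. The regularized inner product $\langle\cdot,\cdot\rangle^{\mathrm{reg}}$ is recalled in Definition~\ref{def:reg}.

\begin{theorem}[{\cite[Theorem 1.1]{JKKM}}]\label{thm:main}
Let $f$ be a meromorphic modular form of weight $k$ on $\Gamma$, and let $g$ be a modular form of weight $2$ on $\Gamma$ that is smooth on $\bbH$. Suppose that the limits
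\begin{align*}
	C_{1,\rho}(f,g) &\coloneqq -2\pi\lim_{y\to\infty}\int_{iy}^{\ell_\rho+iy} (\calD_kf)|_2\sigma_\rho\cdot(\xi_2g)|_0\sigma_\rho\,\dd\tau,\\
	C_{2,\rho}(f,g) &\coloneqq \lim_{y\to\infty}\int_{iy}^{\ell_\rho+iy}\left(\log\bigl(v^{k/2}\bigl|f|_k\sigma_\rho\bigr|\bigr)\cdot(\Delta_2g)|_2\sigma_\rho+\frac{k}{2}\,g|_2\sigma_\rho\right)\dd\tau,
\end{align*}
with horizontal paths of integration, exist for all $\rho\in\calC_N$. Then
\[
	\langle\xi_2\Delta_2g,\log(v^{k/2}|f|)\rangle^{\mathrm{reg}}
	=-2\pi\sum_{z\in\Gamma\backslash\bbH}\frac{\ord_z(f)}{\omega_z}\,\xi_2g(z)
	+\sum_{\rho\in\calC_N}\Bigl(C_{1,\rho}(f,g)+\overline{C_{2,\rho}(f,g)}\Bigr).
\]
\end{theorem}

The only earlier proof that we know in this generality is the one in~\cite{JKKM}, which is close to a computation in~\cite[Section 3]{Choi}. It applies Stokes' theorem to a punctured fundamental domain, and so has four kinds of boundary to account for: paired sides, circles around interior zeros and poles, arcs around zeros and poles on the boundary (including elliptic points), and pieces of horocycles. One could shorten it by quoting the Poincar\'e--Lelong formula, but that amounts to quoting the contribution of the divisor.

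Our proof never looks at the boundary of a fundamental domain, and it uses neither Stokes' theorem nor the residue theorem. In Section~\ref{sec:reg} we regard the integrals defining the cusp terms as a function of the height $y$ and compute its derivative and its jumps. All zeros and poles are treated alike, by the integral $\int_\R(1+w^2)^{-1}\dd w=\pi$. In Section~\ref{sec:proof} we write $g$ as a sum of Poincar\'e series, one for each cusp, and unfold. The factor $1/\omega_z$ comes from counting the points of an orbit. Section~\ref{sec:app} checks the constants against the valence formula.

The tools are classical, and only their use for this theorem is claimed here. Following the mean of $\log|F|$ across the zeros of $F$ is the idea of Jensen's formula and Littlewood's lemma (see~\cite[Chapter III]{Titchmarsh}). Our computation of the derivative is a horizontally averaged form of Green's identity, which also underlies~\cite[Lemma 2.2]{JKKM}. Partitions of unity adapted to a discontinuous group were used by Ahlfors (see~\cite[Chapter V]{Kra}). Unfolding over a truncated domain is familiar from Zagier's version of the Rankin--Selberg method~\cite{Zagier}.

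\section{Regularized Petersson inner product}\label{sec:reg}

\subsection{Truncated fundamental domain}

For $y\ge2$, consider the $\SL_2(\Z)$-invariant set
\[
	\bbH_y \coloneqq \{\tau\in\bbH : \Im(M\tau)\le y\text{ for all }M\in\SL_2(\Z)\}.
\]
If $c=0$, then $\Im(M\tau)=v$. Otherwise
\begin{equation}\label{eq:height}
	\Im(M\tau)=\frac{v}{|c\tau+d|^2}\le\frac1v\qquad(c\neq0).
\end{equation}
Hence each compact subset of $\bbH$ lies in $\bbH_y$ for large $y$, and
\begin{equation}\label{eq:truncation}
	\text{for }v\ge1/2,\qquad \tau\in\bbH_y\iff v\le y.
\end{equation}

Let $\calF$ be a finite-sided fundamental polygon for $\Gamma$. The regularization in~\cite{JKKM}, which is based on~\cite{BK}, is the following.

\begin{definition}\label{def:reg}
Let $G_1,G_2$ be $\Gamma$-invariant functions with finitely many singularities in $\calF$. Remove from $\calF$ the disc of radius $\varepsilon$ about each singularity, and the set $\{\Im(\sigma_\rho^{-1}\tau)>y\}$ for each cuspidal vertex $\rho$ of $\calF$. If $\calF^{\varepsilon,y}$ denotes what remains, then
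\[
	\langle G_1,G_2\rangle^{\mathrm{reg}} \coloneqq \lim_{\varepsilon\to0}\lim_{y\to\infty}\int_{\calF^{\varepsilon,y}}G_1\overline{G_2}\,\dd\mu.
\]
\end{definition}

For large $y$, the sets removed at the cusps make up exactly $\calF\setminus\bbH_y$, by \eqref{eq:truncation} near the cusps and by compactness elsewhere. If $G_1\overline{G_2}$ is locally integrable, its integral over the discs tends to $0$ with $\varepsilon$. In that case
\begin{equation}\label{eq:reg}
	\langle G_1,G_2\rangle^{\mathrm{reg}}=\lim_{y\to\infty}\int_{\calF\cap\bbH_y}G_1\overline{G_2}\,\dd\mu,
\end{equation}
where either side exists if the other does. This applies to Theorem~\ref{thm:main}, whose singularities are logarithmic (compare~\cite[Section 1.4]{CJS}).

\subsection{Auxiliary calculations on horizontal lines}

All of the analysis is in the next lemma, which does not involve modularity.

\begin{lemma}\label{lem:strip}
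Let $F\neq0$ be meromorphic and $\varphi$ smooth on $\bbH$, both of period $\ell>0$, with $\varphi=0$ for $v\le1/2$. Put $L \coloneqq \log(v^{k/2}|F|)$. For any $y>0$ that is not the imaginary part of a zero or pole of $F$, put
\[
	B(y) \coloneqq \int_0^\ell\left(-2\pi\,\calD_kF\cdot\xi_2\varphi+L\,\overline{\Delta_2\varphi}+\frac k2\,\overline{\varphi}\right)(u+iy)\,\dd u.
\]
Then, with $R \coloneqq \{\tau\in\bbH : 0\le u<\ell,\ v\le y\}$, we have
\[
	B(y)=\int_R\xi_2\Delta_2\varphi\cdot L\,\dd\mu+2\pi\sum_{z\in R}\ord_z(F)\,\xi_2\varphi(z).
\]
\end{lemma}

\begin{proof}
Put $h \coloneqq \xi_2\varphi$, and let the subscripts $u,v$ denote partial derivatives. The definitions read
\[
	h=v^2(\overline{\varphi}_v+i\overline{\varphi}_u),\quad
	\overline{\Delta_2\varphi}=-h_v+ih_u,\quad
	\xi_2\Delta_2\varphi=-v^2(h_{uu}+h_{vv}),\quad
	-2\pi\calD_kF=L_v+iL_u.
\]
Since $i(hL)_u$ integrates to zero over a period,
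\begin{equation}\label{eq:B}
	B(v)=\int_0^\ell\left(hL_v-Lh_v+\frac k2\,\overline{\varphi}\right)\dd u.
\end{equation}

\emph{The derivative.} Near a horizontal line free of zeros and poles, $\log|F|$ is harmonic, so that $L_{vv}=-L_{uu}-k/(2v^2)$. Also $\overline{\varphi}_v=h/v^2-i\overline{\varphi}_u$. Substituting these and integrating by parts in $u$, we get
\[
	B'(v)=\int_0^\ell\left(hL_{vv}-Lh_{vv}+\frac k2\,\overline{\varphi}_v\right)\dd u
	=-\int_0^\ell(hL_{uu}+Lh_{vv})\,\dd u
	=\int_0^\ell\xi_2\Delta_2\varphi\cdot L\,\frac{\dd u}{v^2}.
\]

\emph{The jumps.} Suppose that the line $v=t$ contains a zero or pole. We may integrate in \eqref{eq:B} over any interval $J$ of length $\ell$, and we choose $J$ so that the endpoints of $J+it$ are not zeros or poles. Near this segment, $L$ is a smooth function plus the finite sum $\sum_z\ord_z(F)\log|\tau-z|$ over the zeros and poles $z=x+it$ on it. The bound $\bigl|\log|\tau-z|\bigr|\le\bigl|\log|u-x|\bigr|+O(1)$ and dominated convergence show that $\int_JLh_v\,\dd u$ is continuous at $v=t$. Thus only the singular part of $hL_v$ can cause a jump. With $\delta=v-t$ and $u=x+|\delta|w$, dominated convergence gives
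\[
	\int_Jh\,\frac{\partial}{\partial v}\log|\tau-z|\,\dd u
	=\int_J\frac{\delta\,h(u+iv)}{(u-x)^2+\delta^2}\,\dd u
	=\frac{\delta}{|\delta|}\int_{(J-x)/|\delta|}\frac{h(x+|\delta|w+iv)}{1+w^2}\,\dd w
	\longrightarrow\pm\pi h(z)
\]
as $\delta\to0^\pm$. Hence $B$ jumps at $t$ by $2\pi\sum_z\ord_z(F)h(z)$.

Now $B$ vanishes below height $1/2$ and has finitely many jumps in $[1/2,y]$, and $B'$ is integrable there because $L$ is locally integrable. Therefore $B(y)$ is the integral of $B'$ plus the sum of the jumps, as claimed.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Decomposition into Poincar\'e series}

Let $U$ be the stabilizer of $i\infty$ in $\SL_2(\Z)$. Take a smooth function $\chi(v)$ that is zero for $v\le1/2$ and positive for $v>1/2$, and set
\[
	\psi(\tau) \coloneqq \chi(v)\Big/\sum_{M\in U\backslash\SL_2(\Z)}\chi(\Im(M\tau)).
\]
The denominator is an $\SL_2(\Z)$-invariant, locally finite sum. It is positive because every orbit has a point with $v\ge\sqrt3/2$. So $\psi$ is smooth, has period $1$, and satisfies $\sum_M\psi(M\tau)=1$. It vanishes for $v\le1/2$, and it equals $1$ for $v\ge2$ by \eqref{eq:height}.

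For $\rho\in\calC_N$, the functions
\[
	F_\rho \coloneqq f|_k\sigma_\rho,\qquad \varphi_\rho \coloneqq \psi\cdot(g|_2\sigma_\rho)
\]
satisfy the hypotheses of Lemma~\ref{lem:strip} with $\ell=\ell_\rho$. Write $L_\rho,B_\rho,R_\rho$ for the objects defined there.

The matrices $\sigma_\rho^{-1}\gamma$, with $\rho\in\calC_N$ and $\gamma\in\Gamma_\rho\backslash\Gamma$, represent $U\backslash\SL_2(\Z)$, since their inverses send $i\infty$ to each point of $\Q\cup\{i\infty\}$ exactly once. As $\varphi_\rho|_2\sigma_\rho^{-1}\gamma=\psi(\sigma_\rho^{-1}\gamma\tau)\,g$, we obtain the locally finite decomposition
\begin{equation}\label{eq:Poincare}
	g=\sum_{\rho\in\calC_N}\ \sum_{\gamma\in\Gamma_\rho\backslash\Gamma}\varphi_\rho|_2\sigma_\rho^{-1}\gamma.
\end{equation}

\subsection{Unfolding}

The zeros and poles of $f$ in $\bbH$ form finitely many $\Gamma$-orbits, so they lie in $\bbH_{y_0}$ for some $y_0\ge2$. Fix $y>y_0$. Then no $F_\rho$ has a zero or pole at height $y$. Let $T$ be either $\xi_2$ or $\xi_2\Delta_2$, and let $\mathbf{1}_A$ be the indicator function of a set $A$. We claim that
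\begin{equation}\label{eq:unfold}
	(\mathbf{1}_{\bbH_y}\cdot Tg)(\tau)=\sum_{\rho\in\calC_N}\ \sum_{\gamma\in\overline{\Gamma}}(\mathbf{1}_{R_\rho}\cdot T\varphi_\rho)(\sigma_\rho^{-1}\gamma\tau).
\end{equation}
Indeed, by \eqref{eq:Poincare} and \eqref{eq:equivariance}, $Tg(\tau)$ is the sum of the values $T\varphi_\rho(\tau')$ at $\tau'=\sigma_\rho^{-1}\gamma\tau$, taken over $\rho\in\calC_N$ and $\gamma\in\Gamma_\rho\backslash\Gamma$. Up to sign, each coset has exactly one representative with $0\le\Re(\tau')<\ell_\rho$. A nonzero term has $\Im(\tau')\ge1/2$, and then $\tau\in\bbH_y$ is equivalent to $\Im(\tau')\le y$ by \eqref{eq:truncation}. This proves \eqref{eq:unfold}.

First take $T=\xi_2\Delta_2$, multiply \eqref{eq:unfold} by $\log(v^{k/2}|f(\tau)|)=L_\rho(\sigma_\rho^{-1}\gamma\tau)$, and integrate over $\calF$. For each $\rho$, the sets $\sigma_\rho^{-1}\gamma\calF$ tile $\bbH$. Hence
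\[
	\int_{\calF\cap\bbH_y}\xi_2\Delta_2g\cdot\log(v^{k/2}|f|)\,\dd\mu=\sum_{\rho\in\calC_N}\int_{R_\rho}\xi_2\Delta_2\varphi_\rho\cdot L_\rho\,\dd\mu,
\]
where termwise integration is justified by the absolute convergence of the integrals on the right.

Next take $T=\xi_2$ and $\tau=z$, multiply by $\ord_z(f)/\omega_z$, and sum over $z\in\Gamma\backslash\bbH$. For each $\rho$, the points $\sigma_\rho^{-1}\gamma z$ run through $\bbH$, each occurring $\omega_z$ times, and $F_\rho$ has order $\ord_z(f)$ at $\sigma_\rho^{-1}\gamma z$. Hence
\[
	\sum_{z\in\Gamma\backslash\bbH}\frac{\ord_z(f)}{\omega_z}\,\xi_2g(z)=\sum_{\rho\in\calC_N}\ \sum_{z\in R_\rho}\ord_z(F_\rho)\,\xi_2\varphi_\rho(z).
\]

Summing Lemma~\ref{lem:strip} over $\rho$ therefore gives, for every $y>y_0$,
\begin{equation}\label{eq:exact}
	\int_{\calF\cap\bbH_y}\xi_2\Delta_2g\cdot\log(v^{k/2}|f|)\,\dd\mu
	=-2\pi\sum_{z\in\Gamma\backslash\bbH}\frac{\ord_z(f)}{\omega_z}\,\xi_2g(z)+\sum_{\rho\in\calC_N}B_\rho(y).
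\end{equation}
Since $\varphi_\rho=g|_2\sigma_\rho$ for $v\ge2$, the relations \eqref{eq:equivariance} show that $B_\rho(y)\to C_{1,\rho}(f,g)+\overline{C_{2,\rho}(f,g)}$ as $y\to\infty$. By \eqref{eq:reg}, the regularized inner product exists and has the stated value. \qed

\begin{remark}
By \eqref{eq:exact}, the inner product exists exactly when $\sum_\rho B_\rho(y)$ converges, whether or not the individual limits exist. The proof also applies unchanged to any subgroup of finite index in $\SL_2(\Z)$ that contains $-I$.
\end{remark}

\section{An application}\label{sec:app}

Five applications of Theorem~\ref{thm:main} are given in~\cite[Section 4]{JKKM}. As a check on signs and constants, we read off the first of them from \eqref{eq:exact}. Here $\ord_\rho(f)$ is the order of $f|_k\sigma_\rho$ in the variable $q^{1/\ell_\rho}$.

\begin{corollary}[Valence formula]
Every meromorphic modular form $f$ of weight $k$ on $\Gamma$ satisfies
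\[
	\sum_{z\in\Gamma\backslash\bbH}\frac{\ord_z(f)}{\omega_z}+\sum_{\rho\in\calC_N}\ord_\rho(f)=\frac{k}{12}[\SL_2(\Z):\Gamma].
\]
\end{corollary}

\begin{proof}
Take the Eisenstein series $g=1-3/(\pi v)-24\sum_{n\ge1}nq^n/(1-q^n)$, which has weight $2$ on $\SL_2(\Z)$. Then $\xi_2g=3/\pi$ and $\Delta_2g=0$, so the left-hand side of \eqref{eq:exact} vanishes. Integration over a period picks out constant terms, so for large $y$,
\[
	B_\rho(y)=-6\left(\ord_\rho(f)-\frac{k\ell_\rho}{4\pi y}\right)+\frac{k\ell_\rho}{2}\left(1-\frac{3}{\pi y}\right)=\frac{k\ell_\rho}{2}-6\ord_\rho(f).
\]
Insert this into \eqref{eq:exact} and use $\sum_\rho\ell_\rho=[\SL_2(\Z):\Gamma]$.
\end{proof}

\end{document}
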